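\documentclass[journal,onecolumn]{IEEEtran}
\usepackage[cmex10]{amsmath}
\usepackage{amsfonts,amssymb,cite}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Var}{Var}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{corol}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{df}{Definition}

\begin{document}

\title{Universal Coding on Infinite Alphabets:\\ The Minimax Regret of Every Memoryless Class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the lossless coding of individual sequences against an arbitrary class of memoryless sources on a countable alphabet. No envelope shape, smoothness or bound on likelihood ratios is assumed.

For every class and every message length, the minimax regret is determined up to universal constants by a deterministic covering quantity. The covering yields a two-part code, made of memoryless sources, whose regret has the minimax order. It follows that on any standard Borel alphabet, a single Bayes mixture of memoryless sources attains the order of the minimax regret at all lengths simultaneously.
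\end{abstract}

\section{Introduction}

\IEEEPARstart{A}{universal} code has to compress a message almost as well as the best source in a given class. This article asks what the price of universality is for a general class of memoryless sources, and which codes attain it.

We begin with the definitions. We then review what is known, from envelope classes to general classes, and describe our results.

\subsection{Lossless compression of individual sequences}

Let $\X$ be a finite or countable alphabet. A memoryless source is identified with its marginal $P$, and $P^n$ is the law of its first $n$ symbols. Codelengths are measured in nats. The regret of a coding distribution $Q$ on $\X^n$ against $P$ is
\[ D_\infty(P^n;Q)=\inf\{r:\ P^n\le e^rQ\}. \]
By Shtarkov's theorem \cite{Sht}, the \emph{minimax regret} of a class $\Lambda$ is
\begin{equation}\label{eq:sht}
 R_n^*(\Lambda)=\inf_Q\sup_{P\in\Lambda}D_\infty(P^n;Q)=\ln\sum_{x_{1:n}\in\X^n}\ \sup_{P\in\Lambda}P^n(x_{1:n}).
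\end{equation}
It is non-decreasing and subadditive in $n$ \cite{BGG}. Formula (\ref{eq:sht}) is exact, but it does not say which features of $\Lambda$ make the regret large. The optimal code, the normalized maximum likelihood, changes with $n$ and has no apparent structure.

Two other kinds of codes are built directly from sources. A \emph{Bayes mixture} is $M_{n,\mu}=\int Q^n\,\ud\mu(Q)$, where $\mu$ is a prior on the distributions on $\X$. A \emph{two-part code} has a countable list of distributions $Q_k$ on $\X$, with weights $\omega_k$ of sum at most $1$. It names one of them and encodes the message with it. We write $R_n^{\rm 2p}(\Lambda)$ for the infimum of the numbers $r$ such that, for some list and weights,
\[ P^n(x_{1:n})\le e^r\sup_k\omega_kQ_k^n(x_{1:n})\qquad\text{for all }P\in\Lambda,\ x_{1:n}\in\X^n. \]
In both cases the sources used by the code may lie outside $\Lambda$. The best Bayes mixture has a regret between $R_n^*(\Lambda)$ and $R_n^{\rm 2p}(\Lambda)$.

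For the \emph{expected} redundancy, the redundancy--capacity theorem shows that Bayes mixtures attain the minimax value on every class \cite{DLG,Hau}. Its proof does not extend to individual sequences.

\subsection{From envelope classes to arbitrary classes}

Boucheron, Garivier and Gassiat \cite{BGG} proved that $R_n^*(\Lambda)$ is finite exactly when the envelope $f=\sup_{P\in\Lambda}P$ is summable. This led them to the envelope classes $\{P:P\le f\}$. For exponentially decreasing envelopes, Bontemps \cite{Bon} found an equivalent of the minimax redundancy, using the metric entropy bounds of Haussler and Opper \cite{HO}. He also gave an adaptive code, which censors a few symbols and encodes the others with a mixture. Acharya et al.\ \cite{AJOS} later estimated the regret of envelope classes by Poisson sampling. Their calculation uses the fact that an envelope constrains each symbol separately.

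For general classes, upper bounds by entropy integrals or Rademacher complexities are given in \cite{OH,CBL,GM,JPR}. They do not determine the regret of each given class. The closest earlier result is due to Mourtada \cite{Mou}. He determined, up to constants, the regret of every subset of the Gaussian location model, in terms of covering numbers and local Gaussian widths.

The worst-case optimality of Bayes mixtures is known for finite alphabets \cite{XB} and for smooth parametric families. In the latter case Takeuchi and Barron \cite{TB} put part of the prior on exponential tilts of the family, an idea that reappears below. Exact representations of the normalized maximum likelihood by signed mixtures are studied in \cite{BRW}.

We prove two main results. Both hold for all classes of memoryless sources.

In Section~\ref{sec:regret} we show that $R_n^*(\Lambda)$ has the order of a covering quantity $\Gamma_n(\Lambda)$. The sets of the covering are envelope classes, enlarged by a chaining term and by a term carried by censored symbols.

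In Section~\ref{sec:code} we turn such a covering into a code. We obtain, for a universal constant $K$,
\[ R_n^*(\Lambda)\le R_n^{\rm 2p}(\Lambda)\le K\,\big(R_n^*(\Lambda)+1\big). \]
We then construct one Bayes mixture that satisfies such a bound for every $n$. This is a counterpart, for individual sequences and up to constants, of the Bayes optimality given by the redundancy--capacity theorem.

The proofs draw on the theory of suprema of stochastic processes \cite{Tal}. The splitting into a chaining part and a positive part is modeled on theorems of Bednorz and Lata{\l}a \cite{BL} and of Bednorz and Martynek \cite{BM}. For the chaining part we use the Cauchy channel method of Liu and Zadik \cite{LZ}, which extends Zadik's Gaussian argument \cite{Zad}. For the positive part we use a new form of the minimal fragment method of Park and Pham \cite{PP} (see also \cite{BMM}). Subsection~\ref{sec:what} explains why the existing decomposition and covering theorems do not suffice. The Appendices prove the versions that we need.

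\section{Minimax regret}\label{sec:regret}

For a function $u$ and a finite measure $\nu$ on $\X$, put $\ip u\nu=\sum_xu(x)\nu(x)$ and $|\nu|=\ip1\nu$. A \emph{configuration} is a finite integer-valued measure $N$ on $\X$, such as the vector of symbol counts of a message. We write $N!=\prod_xN(x)!$ and $\nu^{[N]}=\prod_x\nu(x)^{N(x)}$. The letters $C$ and $K$ denote universal constants, whose values may change from line to line.

Fix $\nu$ and a sequence $(\tau_j)_{j\ge1}$ of functions from $\X$ to $[-4,4]$. A function $a$ has \emph{chaining cost at most $r$} if there are weights $w_j\ge0$ of sum $1$ such that
\[ a=\sum_jw_j\tau_j,\qquad \sum_jw_j\big(\ln j+\ip{\tau_j^2}\nu\big)\le r. \]
The \emph{mass} of a non-negative function $F$ on configurations is
\[ \|F\|_\nu=\sum_TF(T)\,\frac{(e^5\nu)^{[T]}}{T!}. \]

\begin{df}\label{df:cell}
A set of sources is an \emph{$(n,r)$-cell} if there are $\nu$, $(\tau_j)$ and $F$, with $\|F\|_\nu\le e^r$, such that each source $P$ of the set satisfies
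\[ nP\le\nu\,e^{a+b} \]
for some functions $a$ and $b$ with the following properties.
\begin{enumerate}
\item The chaining cost of $a$ is at most $r$, and $\ip{1+a}\nu\le n+r$.
\item We have $b\ge0$, and $e^{\ip bN}\le\max_{T\le N}F(T)$ for every configuration $N$ with $|N|=n$.
\end{enumerate}
We let $\Gamma_n(\Lambda)$ be the infimum of the numbers $r\ge0$ such that $\Lambda$ is a union of at most $e^r$ $(n,r)$-cells.
\end{df}

The function $F$ is an envelope for finite groups of symbols. Each symbol of a group is charged a factor $e^5$, so the groups cannot simply be whole messages when $r$ is much smaller than $n$.

\begin{thm}\label{thm:regret}
For every class $\Lambda$ of memoryless sources on a countable alphabet and every $n\ge1$,
\[ R_n^*(\Lambda)\le7\,\Gamma_n(\Lambda)+1\qquad\text{and}\qquad\Gamma_n(\Lambda)\le K\big(R_n^*(\Lambda)+1\big). \]
\end{thm}

The first inequality comes from the code of Section~\ref{sec:code}. The second is the main difficulty. Its tools are stated in Subsection~\ref{sec:tools} and assembled in Subsection~\ref{sec:proof}.

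\subsection{Suprema of Poisson processes}\label{sec:tools}

Let $\Poi_\nu(N)=e^{-|\nu|}\nu^{[N]}/N!$ be the law of independent Poisson counts with means $\nu(x)$. In this subsection, expectations are taken over $N\sim\Poi_\nu$.

\begin{lem}\label{lem:tilt}
If $a$ has chaining cost at most $r$ and $\Poi_\nu(N)>0$, then
\[ \ip a{N-\nu}\le4r+\sup_j\ln\frac{\Poi_{\nu e^{\tau_j}}(N)}{j^2\,\Poi_\nu(N)}. \]
For a finite family of such functions, built on the same $(\tau_j)$, we have $\E\max_a\ip{-a}{N-\nu}\le4r+1$.
\end{lem}

\begin{IEEEproof}
Since $e^z-1-z\le4z^2$ on $[-4,4]$,
\[ \ip{\tau_j}{N-\nu}\le\ln\frac{\Poi_{\nu e^{\tau_j}}(N)}{j^2\,\Poi_\nu(N)}+2\ln j+4\ip{\tau_j^2}\nu. \]
Averaging with the weights $w_j$ gives the first claim. For the second, apply the first to $(-\tau_j)$, replace the supremum of the ratios by their sum, and use Jensen's inequality.
\end{IEEEproof}

In the next three statements $\X$ is finite. The first is a one-sided version of the contraction principle of Ledoux and Talagrand \cite{LT}. It is proved in Appendix~\ref{app:contr}.

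\begin{lem}\label{lem:contr}
Let $\varphi:\R\to\R$ be non-decreasing and $1$-Lipschitz, with $\varphi(0)=0$. Let $G$ be the identity or the exponential function. For every finite set $U$ of functions on $\X$,
\[ \E\,G\Big(\max_{u\in U}\ip{\varphi\circ u}{N-\nu}\Big)\le\E\,G\Big(\max_{u\in U}\ip u{N-\nu}\Big). \]
\end{lem}

The second says that a class with small upper deviations is close, in $L^1(\nu)$, to a class of small chaining cost. It is proved in Appendix~\ref{app:chain}.

\begin{prop}\label{prop:chain}
Let $r\ge1$, and let $U$ be a finite set of functions from $\X$ to $[-2,2]$ with
\[ \max_{u\in U}\ip{u^2}\nu\le r,\qquad\E\max_{u\in U}\ip u{N-\nu}\le r. \]
There is a sequence $(\tau_j)$ such that, for every $u\in U$, some $a$ of chaining cost at most $Cr$ satisfies $\ip{|u-a|}\nu\le Cr$.
\end{prop}

The third produces the function $F$. It is proved in Appendix~\ref{app:censor}.

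\begin{prop}\label{prop:censor}
Let $r\ge1$, and let $B$ be a finite family of functions $b=b'+b''$, with $0\le b'\le6$ and $b''\ge0$. Assume that
\[ \E\max_B\ip{b'}N\le r,\qquad\E\exp\max_B\ip{b''}N\le e^r. \]
Then some $F$ with $\|F\|_\nu\le e^{Cr}$ satisfies $e^{\ip bN}\le\max_{T\le N}F(T)$ for all $b\in B$ and all configurations $N$.
\end{prop}

\subsection{From the minimax regret to a covering}\label{sec:proof}

For a class $L$ of finite measures, put
\[ \sigma(L)=\ln\sum_N\sup_{\lambda\in L}\Poi_\lambda(N). \]
A sum of this kind cannot increase when the same Markov kernel is applied to all the distributions. In particular, $\sigma$ does not increase if we restrict the measures to a subset, halve them, or add a fixed measure to them.

\begin{prop}\label{prop:poisson}
Let $L$ be a finite class of strictly positive measures on a finite alphabet, with $\sigma(L)\le r$ and $r\ge1$. Then $L$ is a union of at most $2e^r$ parts with the following property. Each part has data $\nu$, $(\tau_j)$, $F$ with $\|F\|_\nu\le e^{Cr}$, and each $\lambda$ in the part satisfies $\lambda\le\nu e^{a+b}$, where
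\begin{enumerate}
\item $a$ has chaining cost at most $Cr$, and $\ip{1+a}\nu\le|\lambda|+Cr$;
\item $b\ge0$, and $e^{\ip bN}\le\max_{T\le N}F(T)$ for all configurations $N$.
\end{enumerate}
\end{prop}

\begin{IEEEproof}
\emph{Covering.} Let $h^2(\lambda,\lambda')=\sum_x(\sqrt{\lambda(x)}-\sqrt{\lambda'(x)})^2$, so that
\[ \sum_N\sqrt{\Poi_\lambda(N)\,\Poi_{\lambda'}(N)}=e^{-h^2(\lambda,\lambda')/2}. \]
Suppose that $M=\lfloor2e^r\rfloor+1\le3e^r$ members of $L$ have pairwise $h^2>5r$. Non-negative numbers satisfy $\max_ip_i\ge\sum_ip_i-\sum_{i<j}\sqrt{p_ip_j}$. Hence
\[ e^r\ge M-\tfrac12M^2e^{-5r/2}\ge M/2, \]
which is false. So $L$ is covered by at most $2e^r$ sets $\{\lambda\in L:h^2(\lambda,\nu)\le5r\}$ with $\nu\in L$. Fix one of them. The maxima below run over its members, and $N\sim\Poi_\nu$.

\emph{Truncation.} To each $\lambda$ associate
\[ t=\ln\frac{\lambda+\nu}{2\nu},\qquad u=2\min(t,1),\qquad v=(t-1)_+. \]
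Then $t\ge-\ln2$ and $|u|\le2$. We have both $\ln(\lambda/\nu)\le2t$ and $\ln(\lambda/\nu)\le t+\ln2$. Also $u\le2(e^t-1)=\lambda/\nu-1$. Therefore
\begin{equation}\label{eq:dom}
 \lambda\le\nu e^{u+v},\qquad\ip{1+u}\nu\le|\lambda|.
\end{equation}
With $y=\sqrt{\lambda/\nu}$ we have $t\ge2\ln\frac{1+y}2\ge2\,\frac{y-1}{y+1}$. This gives the middle inequality in
\[ \frac{t^2}3\le e^t-1-t\le\frac{(y-1)^2(y+3)}{2(y+1)}\le\frac32(y-1)^2; \]
the first one holds for all $t\ge-1$. Since $u^2\le4t^2$ and $v\le t^2$, the numbers $\ip{e^t-1-t}\nu$, $\ip{u^2}\nu$ and $\ip v\nu$ are all at most $Cr$.

The class of the measures $(\lambda+\nu)/2=\nu e^t$ has $\sigma\le r$. This means that
\[ \E\exp\max\big\{\ip t{N-\nu}-\ip{e^t-1-t}\nu\big\}\le e^r. \]
Thus $\E\exp\max\ip t{N-\nu}\le e^{Cr}$. Apply Lemma~\ref{lem:contr} to $\varphi(z)=\min(z,1)$ and to $\varphi(z)=(z-1)_+$. With Jensen's inequality in the first case, we get
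\begin{equation}\label{eq:two}
 \E\max\ip u{N-\nu}\le Cr,\qquad\E\exp\max\ip vN\le e^{Cr}.
\end{equation}

\emph{Decomposition.} Proposition~\ref{prop:chain} gives $(\tau_j)$ and, for each $u$, a function $a$ of chaining cost at most $Cr$ with $\ip{|u-a|}\nu\le Cr$. By (\ref{eq:dom}), this proves 1).

Put $b'=(u-a)_+$, $b''=v$ and $b=b'+b''$. Then $0\le b'\le6$ and $\lambda\le\nu e^{a+b}$. By Lemma~\ref{lem:contr} with $\varphi(z)=z_+$, followed by (\ref{eq:two}) and Lemma~\ref{lem:tilt},
\[ \E\max\ip{b'}N\le Cr+\E\max\ip{u-a}{N-\nu}\le Cr. \]
Proposition~\ref{prop:censor} now gives $F$ and proves 2).
\end{IEEEproof}

\begin{IEEEproof}[Proof of the second inequality of Theorem~\ref{thm:regret}]
We may assume that $R=R_n^*(\Lambda)$ is finite.

\emph{Case $R\ge n$.} One cell suffices. Take a distribution $P_0>0$, and put $\nu=nP_0$, $\tau_j=0$, $a=0$ and $b=\ln(1+P/P_0)$. Let $F(T)=\sup_{P\in\Lambda}e^{\ip bT}$ if $|T|=n$, and $F(T)=0$ otherwise. Then
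\[ \|F\|_\nu=\frac{(e^5n)^n}{n!}\sum_{x_{1:n}}\sup_{P\in\Lambda}\prod_{i=1}^n(P_0+P)(x_i)\le e^{6n}\,2^n\,e^R\le e^{8R}. \]
Here we expanded the product and used $R_m^*\le R$ for $m\le n$.

\emph{Case $R<n$.} We use Poisson sampling, as in \cite{AJOS}. Let $M$ be Poisson with mean $n$. Since $R_m^*\le(1+m/n)R$,
\[ \sigma(n\Lambda)=\ln\E\,e^{R_M^*}\le R+n(e^{R/n}-1)\le3R. \]
The envelope $f$ of $\Lambda$ is summable. Choose a non-empty finite set $\X_0$ with $n\sum_{x\notin\X_0}f(x)\le1$, and let $\delta=1/\#\X_0$. There is a finite $\Lambda_0\subset\Lambda$ such that every $P\in\Lambda$ satisfies $nP\le nP'+\delta$ on $\X_0$ for some $P'\in\Lambda_0$. Let $L$ consist of the measures $nP'+\delta$ on $\X_0$, for $P'\in\Lambda_0$. They have total mass at most $n+1$, and $\sigma(L)\le3R$.

Apply Proposition~\ref{prop:poisson} with $r=3R+1$. Outside $\X_0$, extend $\nu$ by $nf$, and extend $\tau_j$, $a$ and $b$ by $0$. Set $F(T)=0$ if $T$ is not supported in $\X_0$. Then $nP\le\nu e^{a+b}$ on $\X$ and $\ip{1+a}\nu\le n+2+Cr$. Condition 2) of Definition~\ref{df:cell} follows by restricting $N$ to $\X_0$. So $\Lambda$ is a union of at most $2e^r$ $(n,Cr)$-cells.
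\end{IEEEproof}

\subsection{What about the usual complexity measures?}\label{sec:what}

The classical methods use special cells. If $a=b=0$, a cell is contained in an envelope class whose envelope has sum at most $1+r/n$. Counting such cells gives entropy with bracketing.

The function $a$ accounts for Dudley's bound. Suppose that $a=\sum_{k\ge0}\Delta_k$, where $\Delta_k$ ranges over at most $\exp(2^k)$ functions. Suppose also that $|\Delta_k|\le w_k$ and $\ip{\Delta_k^2}\nu\le2^kw_k^2$, with $\sum_kw_k=1$. Listing the functions $\Delta_k/w_k$ level by level gives a chaining cost at most $C\sum_k2^kw_k$.

Symmetrized complexities, on the other hand, are not lower bounds for the regret. Take the uniform distributions on the complements of the $n$-element subsets $S$ of a $d$-letter alphabet. Their regret is at most $n\ln\frac d{d-n}$, which tends to $0$ as $d\to\infty$. Yet the expected Rademacher supremum of the functions $\mathbf 1_S$ on $n$ uniform symbols has order $n$. This is why Proposition~\ref{prop:chain} must assume only a one-sided bound, whereas \cite{BM} treats the symmetrized process.

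Finally, the covers in \cite{PP,BMM} control a positive process above a constant multiple of its mean. We need all larger values too. Moreover $b''$ cannot be multiplied by a constant, because the exponential moment would no longer be controlled. Proposition~\ref{prop:censor} keeps this exponent exact.

\section{Censoring codes and Bayes mixtures}\label{sec:code}

This section shows that codes built from memoryless sources always reach the order of the minimax regret.

\begin{thm}\label{thm:twopart}
For every class $\Lambda$ of memoryless sources on a countable alphabet and every $n\ge1$,
\[ R_n^*(\Lambda)\le R_n^{\rm 2p}(\Lambda)\le7\,\Gamma_n(\Lambda)+1\le K\big(R_n^*(\Lambda)+1\big). \]
\end{thm}

The substitution $f_k=(e^r\omega_k)^{1/n}Q_k$ turns this into a statement about envelopes. Up to universal constants, $R_n^*(\Lambda)$ is the smallest value of
\[ \ln\sum_k\Big(\sum_xf_k(x)\Big)^n \]
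over countable families $(f_k)$ such that $\sup_{P\in\Lambda}P^n(x_{1:n})\le\sup_k\prod_if_k(x_i)$ for all messages. This is a quantitative form of the finiteness criterion of \cite{BGG}.

In the next two statements the alphabet may be any standard Borel space, so classes of densities are included. The minimax regret is then defined by the first equality in (\ref{eq:sht}). The proofs are in Appendix~\ref{app:bayes}.

\begin{thm}\label{thm:bayes}
For every class $\Lambda$ of memoryless sources there is a prior $\mu$ such that, for all $n\ge1$,
\[ \sup_{P\in\Lambda}D_\infty(P^n;M_{n,\mu})\le K\big(R_n^*(\Lambda)+1\big). \]
\end{thm}

\begin{corol}\label{cor:complete}
For every $n$ and every coding distribution $Q$ on $\X^n$, there is a prior $\mu$ such that, for every memoryless source $P$,
\[ D_\infty(P^n;M_{n,\mu})\le K\big(D_\infty(P^n;Q)+1\big). \]
\end{corol}

So if any code is adaptive over a collection of classes, even an uncountable one, then at each length some Bayes mixture is adaptive up to constants.

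The prior must be allowed to leave the class, even when the class is convex. On $\{0,\dots,d\}$, let $\Lambda=\{P:P(0)=1-\delta\}$ with $\delta=1/(nd)$. The envelope has sum at most $1+1/n$, so $R_n^*(\Lambda)\le1$. A prior on $\Lambda$ gives total probability at most $\delta^n$ to the $d$ messages $j\cdots j$ with $j\ge1$. Each of them has maximum likelihood $\delta^n$. The regret of the mixture is therefore at least $\ln d$.

We now describe the code. The encoder sends the index of a cell, an integer $j$ and a configuration $T$ of censored symbols. It then encodes the message with the memoryless source
\[ Q_{j,T}=\frac{\nu e^{\tau_j}+T}{|\nu e^{\tau_j}+T|}. \]
Within a cell, the weight of $(j,T)$ is proportional to $j^{-2}F(T)(e^5\nu)^{[T]}/T!$. As in \cite{BGG,Bon}, some symbols are announced separately. Here they are selected and described as a group, rather than by a threshold.

\begin{IEEEproof}[Proof of Theorem~\ref{thm:twopart} and of the first inequality of Theorem~\ref{thm:regret}]
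It remains to prove $R_n^{\rm 2p}\le7\Gamma_n+1$. Cover $\Lambda$ by at most $e^r$ $(n,r)$-cells. Take $P$ in one of them, and a message $x_{1:n}$ with counts $N$ and $P^n(x_{1:n})>0$. By Definition~\ref{df:cell} and Lemma~\ref{lem:tilt}, some $T\le N$ satisfies
\begin{align*}
 \Poi_{nP}(N)&\le\Poi_\nu(N)\exp\big(\ip a{N-\nu}+\ip{1+a}\nu-n+\ip bN\big)\\
 &\le e^{5r}F(T)\sup_jj^{-2}\,\Poi_{\nu e^{\tau_j}}(N).
\end{align*}
For any finite measure $q$ we have
\[ \Poi_q(N)\le\frac{q^{[T]}}{T!}\,\Poi_q(N-T)\le\frac{(eq)^{[T]}}{T!}\,\Poi_{q+T}(N). \]
The second step uses $\Poi_{q+T}(N)\ge\Poi_q(N-T)\,\Poi_T(T)$ and $\Poi_T(T)\ge e^{-|T|}$. Take $q=\nu e^{\tau_j}\le e^4\nu$. Since $e^{-s}s^n$ is largest at $s=n$, we also have
\[ \frac{\Poi_{q+T}(N)}{\Poi_{nP}(N)}\le\frac{Q_{j,T}^n(x_{1:n})}{P^n(x_{1:n})}. \]
Together these inequalities give
\[ P^n(x_{1:n})\le\sup_j\ \frac{e^{5r}}{j^2}\,F(T)\,\frac{(e^5\nu)^{[T]}}{T!}\ Q_{j,T}^n(x_{1:n}). \]
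The coefficients, summed over the cells, $j$ and $T$, total at most $2e^{7r}$.
\end{IEEEproof}

The constant $K$ given by our proof is large, and we do not determine its best value. We also make no claim about the running time of these codes.

\appendices

\section{One-sided contraction}\label{app:contr}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:contr}]
We remove $\varphi$ one coordinate at a time, conditionally on the others. It suffices to show $\E G(g(\xi))\le\E G(\bar g(\xi))$, where $\xi$ is a centered Poisson variable, $(c_u,t_u)$ is a finite family of real pairs, and
\[ g(y)=\max_u\{c_u+y\varphi(t_u)\},\qquad\bar g(y)=\max_u\{c_u+yt_u\}. \]

Let $t(y)$ be the largest $t_u$ among the maximizers in $g(y)$. This function is non-decreasing. Indeed, let $u$ and $u'$ be maximizers at $y<y'$. Then $\varphi(t_u)\le\varphi(t_{u'})$. If the inequality is strict then $t_u<t_{u'}$, and otherwise $u$ is also a maximizer at $y'$.

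The function $\psi(z)=z-\varphi(z)$ is non-decreasing and vanishes at $0$. We have $\bar g(y)\ge g(y)+y\psi(t(y))$. Since $G$ is convex and increasing,
\[ G(\bar g(y))-G(g(y))\ge y\,m(y),\qquad m(y)=G'(g(y))\,\psi(t(y)). \]
On the interval where $t\ge0$, the function $g$ is non-decreasing and $\psi\circ t\ge0$. On the interval where $t<0$, it is non-increasing and $\psi\circ t\le0$. Hence $m$ is non-decreasing on $\R$, and $\E[\xi m(\xi)]=\E[\xi(m(\xi)-m(0))]\ge0$.
\end{IEEEproof}

\section{The chaining term}\label{app:chain}

\subsection{The Cauchy channel}

The next lemma rests on the method of Liu and Zadik \cite{LZ}, to whom the use of the Cauchy channel is due. The first half of the proof adapts Zadik's area identity \cite{Zad}. We give a full proof of the form we need, which includes offsets.

\begin{lem}\label{lem:cauchy}
Let $U$ be a finite family of vectors of $\R^m$, with real offsets $c(u)$. Let $\theta$ be a random element of $U$. Let $\xi_1,\dots,\xi_m$ be standard Cauchy variables, independent of each other and of $\theta$. Put $\alpha_i=\arctan\xi_i$, and let $I(\epsilon)$ be the mutual information between $\theta$ and $Y=\theta+\epsilon\xi$. Then
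\[ \int_0^\infty I(\epsilon)\,\ud\epsilon\le4\Delta,\qquad\text{where }\Delta=\E\max_{u\in U}\Big\{\sum_i\alpha_iu_i+c(u)\Big\}-\E\,c(\theta). \]
\end{lem}

\begin{IEEEproof}
Let $V(\epsilon)=\sum_i\E\Var(\alpha_i\mid Y)$, a continuous function of $\epsilon$. We show that $\int V\le2\Delta$ and $\int I\le2\int V$.

\emph{Estimation error.} Let $\rho$ be a primitive of $\arctan$. For fixed $\theta$ and $\xi$, put
\[ \Phi(\epsilon)=\max_u\Big\{c(u)-c(\theta)+\epsilon\sum_i\Big[\rho(\xi_i)-\rho\Big(\xi_i+\frac{\theta_i-u_i}\epsilon\Big)\Big]\Big\}. \]
This function is non-negative and locally Lipschitz. Its limit at infinity is $\max_u\{c(u)-c(\theta)+\sum_i\alpha_i(u_i-\theta_i)\}$, whose expectation is $\Delta$.

A maximizer $\hat u$ can be chosen as a function of $(Y,\epsilon)$, and then $\eta=(Y-\hat u)/\epsilon$ is such a function too. For almost every $\epsilon$,
\[ \Phi'(\epsilon)=\sum_i\int_{\eta_i}^{\xi_i}(\arctan z-\arctan\eta_i)\,\ud z\ge\frac12\sum_i(\alpha_i-\arctan\eta_i)^2, \]
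by the substitution $z=\tan\gamma$. The right side has expectation at least $V(\epsilon)/2$. Integrating gives $\int V\le2\Delta$.

\emph{Information.} Give each coordinate its own noise level, $Y_i=\theta_i+\epsilon_i\xi_i$. Let $p$ be the density of $Y$, and put
\[ J(\epsilon_1,\dots,\epsilon_m)=I(\theta;Y)=-\int p\ln p-\sum_i\ln(4\pi\epsilon_i). \]
Since $U$ is finite, $p$ is comparable to $\prod_i(1+y_i^2)^{-1}$ and its derivatives are $O(p)$, locally uniformly in the noise levels. This justifies differentiating under the integral.

The density $p$ is harmonic in the pair $(y_i,\epsilon_i)$. The Laplacian of $p\ln p$ in this pair is therefore $|\nabla p|^2/p$. Differentiating the Cauchy density gives
\[ \nabla\ln p=-\epsilon_i^{-1}\E[s_i\mid Y],\qquad s_i=(\sin2\alpha_i,\cos2\alpha_i). \]
The term $\partial_{y_i}^2(p\ln p)$ integrates to $0$. As $s_i$ is a unit vector and a $2$-Lipschitz function of $\alpha_i$,
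\[ \partial_i^2J=\epsilon_i^{-2}\big(1-\E|\E[s_i\mid Y]|^2\big)\le4\epsilon_i^{-2}\,\E\Var(\alpha_i\mid Y). \]

The mixed derivatives of $J$ are non-positive. Indeed, increasing $\epsilon_i$ amounts to replacing $Y_i$ by $Y_i^+$, obtained by adding independent Cauchy noise. In terms of differential entropies, this decreases $J$ by
\[ H\big(Y_i\mid Y_i^+,(Y_l)_{l\ne i}\big)-H\big(Y_i\mid Y_i^+,\theta\big). \]
Adding independent noise to some $Y_l$ with $l\ne i$ can only increase this quantity.

It follows that $I''(\epsilon)\le4V(\epsilon)/\epsilon^2$. Put $\bar I(\epsilon)=4\int_\epsilon^\infty(z-\epsilon)V(z)z^{-2}\,\ud z$. Then $\bar I-I$ is convex. Both terms tend to $0$ at infinity; for $I$, this is because Cauchy laws of scale $\epsilon$ at distance $d$ have relative entropy $\ln(1+d^2/(4\epsilon^2))$. A convex function with limit $0$ at infinity is non-negative. Hence $\int I\le\int\bar I=2\int V$.
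\end{IEEEproof}

\subsection{Proof of Proposition~\ref{prop:chain}}

For $k\ge0$ and a probability $\mu$ on $U$, put
\[ d_k(u,u')=\big\langle\min\{4^k(u-u')^2,1\},\nu\big\rangle,\qquad g_k(u;\mu)=-\ln\sum_{u'}\mu(u')e^{-d_k(u,u')}. \]
Note that $\sqrt{d_k}$ satisfies the triangle inequality, that $d_k\le d_{k+1}$, and that $0\le g_k\le|\nu|$.

\emph{Step 1: a bound for each prior.} Let $\theta\sim\mu$. We claim that
\begin{equation}\label{eq:avg}
 \sum_{k\ge0}2^{-k}\,\E\,g_k(\theta;\mu)\le128\pi r.
\end{equation}
Independently of $\theta$, draw $Z\sim\Poi_{2\nu}$. List its points $z_1,\dots,z_m$ with multiplicity, and draw $\xi_i$ and $\alpha_i$ as in Lemma~\ref{lem:cauchy}. Keep the point $z_i$ with probability $\frac12+\alpha_i/\pi$. The kept points form a configuration $N\sim\Poi_\nu$. Jensen's inequality, conditionally on $(Z,\xi)$, gives
\[ \E\max_u\Big\{\sum_i\alpha_iu(z_i)+c(u)\Big\}\le\pi r,\qquad c(u)=\pi\ip u{Z/2-\nu}. \]
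We have no control on $\min_uc(u)$, but $\E\,c(\theta)=0$. Let $I_Z(\epsilon)$ be the mutual information, for fixed $Z$, between $\theta$ and $(\theta(z_i)+\epsilon\xi_i)_i$. Lemma~\ref{lem:cauchy} yields
\begin{equation}\label{eq:area}
 \int_0^\infty\E\,I_Z(\epsilon)\,\ud\epsilon\le4\pi r.
\end{equation}

For a channel with densities $p_u$, Haussler and Opper's lower bound \cite{HO} reads
\[ I(\theta;Y)\ge-\E\ln\sum_{u'}\mu(u')\int\sqrt{p_\theta\,p_{u'}}. \]
It follows by replacing the posterior with the distribution proportional to $\mu(u)\sqrt{p_u(Y)}$ and using Jensen's inequality.

Let $A(s)$ be the affinity $\int\sqrt{pp'}$ of two Cauchy densities of scale $\epsilon$ at distance $|s|$. Their total variation distance is $\frac2\pi\arctan\frac{|s|}{2\epsilon}\ge\frac14\min(|s|/\epsilon,1)$, and its square is at most $2(1-A(s))$. So for $\epsilon\le2^{-k}$ and fixed $u,u'$,
\[ \E\prod_iA\big(u(z_i)-u'(z_i)\big)=e^{-2\ip{1-A(u-u')}\nu}\le e^{-d_k(u,u')/16}. \]
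Two more applications of Jensen's inequality give
\[ \E\,I_Z(\epsilon)\ge-\E\ln\sum_{u'}\mu(u')e^{-d_k(\theta,u')/16}\ge\tfrac1{16}\,\E\,g_k(\theta;\mu). \]
Integrate over $(2^{-k-1},2^{-k}]$, sum over $k$ and use (\ref{eq:area}). This proves (\ref{eq:avg}).

\emph{Step 2: nets.} We use Fernique's convexity argument (see \cite{Tal}). The function $\sum_u\mu'(u)\sum_k2^{-k}g_k(u;\mu)$ is continuous, linear in $\mu'$ and convex in $\mu$. By (\ref{eq:avg}) and the minimax theorem, a single $\mu$ satisfies $\sum_k2^{-k}g_k(u;\mu)\le Cr$ for all $u$. With $m_k(u)=\lfloor g_k(u;\mu)\rfloor+1$, we get
\begin{equation}\label{eq:mk}
 \sum_k2^{-k}m_k(u)\le Cr\qquad\text{for all }u\in U.
\end{equation}
If $m_k(u)=m$, the ball $\{u':d_k(u,u')\le m+1\}$ has $\mu$-measure at least $e^{-m}-e^{-m-1}\ge e^{-m}/2$. Choose a maximal subset $S_{k,m}$ of $\{u:m_k(u)=m\}$ whose balls are disjoint. It has at most $2e^m$ elements. For every $u$ and $k$, there is $u_k\in S_{k,m_k(u)}$ with
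\begin{equation}\label{eq:net}
 d_k(u,u_k)\le4(m_k(u)+1)\le8m_k(u).
\end{equation}

\emph{Step 3: the sequence $(\tau_j)$.} Consider all strings $(m_0,u_0),\dots,(m_l,u_l)$ with $l\ge0$, $m_i\ge1$ and $u_i\in S_{i,m_i}$. Give each one the weight $\exp(-3\sum_im_i)$. Since $\sum_{m\ge1}2e^{-2m}\le1/2$, these weights have sum at most $1$. List the strings by non-increasing weight. The rank $j$ of a string then satisfies $\ln j\le3\sum_im_i$.

To the string of rank $j$ attach $\tau_j=2u_0$ if $l=0$, and otherwise
\[ \tau_j=2^{l+1}(u_l-u_{l-1})\,\mathbf 1\big\{|u_i-u_{i-1}|\le2^{1-i}\text{ for }1\le i\le l\big\}. \]
These functions take values in $[-4,4]$.

Now fix $u$, with its sequence $(m_k,u_k)_{k\ge0}$ from Step 2. Put the weight $w_j=2^{-l-1}$ on the initial string that ends at index $l$, and let $a=\sum_jw_j\tau_j$. Then $\sum_jw_j\ln j\le3\sum_k2^{-k}m_k$. For $l=0$ we have $\ip{\tau_j^2}\nu\le4r$. For $l\ge1$, (\ref{eq:net}) gives
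\[ \ip{\tau_j^2}\nu\le16\,d_{l-1}(u_{l-1},u_l)\le256\,(m_{l-1}+m_l). \]
By (\ref{eq:mk}), the chaining cost of $a$ is at most $Cr$.

\emph{Step 4: the remainder.} Fix a symbol $x$, and let $k$ be the first index with $|u-u_k|(x)>2^{-k-1}$. If there is none, all the indicators equal $1$ at $x$, and $a(x)=u(x)$. If $k=0$, we use $|u-a|\le6$. If $k\ge1$, the indicators with $l<k$ equal $1$, so those terms of $a(x)$ add up to $u_{k-1}(x)$. The other terms total at most $4\cdot2^{-k}$ in absolute value. Thus, whenever $k$ exists,
\[ |u-a|(x)\le6\cdot2^{-k}\le24\cdot2^{-k}\min\{4^k(u-u_k)^2(x),1\}. \]
By (\ref{eq:mk}) and (\ref{eq:net}), $\ip{|u-a|}\nu\le24\sum_k2^{-k}d_k(u,u_k)\le Cr$. \hfill\IEEEQED

\section{The censored symbols}\label{app:censor}

As in \cite{PP}, we add an auxiliary sample $W$ to the message and keep a minimal fragment $T$ of the message. We then count fragments through $W+T$. The functional that defines minimality is chosen so that no constant is lost in the exponent.

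\subsection{Minimal fragments}

View a configuration $Z$ as a set of $|Z|$ labeled points. Let $\mathrm{top}_l(b,Z)$ be the sum of the $l$ largest values of $b$ on these points, or of all of them if $|Z|\le l$. Put
\[ \Psi_W(T)=\max_{b\in B}\big\{2\ip b{W+T}-\mathrm{top}_{2|T|}(b,W+T)\big\}. \]
The expression in braces depends on $(W,T)$ only through $W+T$ and $|T|$. Call $(W,T)$ \emph{minimal} if $\Psi_W(T')<\Psi_W(T)$ for every $T'\le T$ with $T'\ne T$.

\begin{lem}\label{lem:frag}
\begin{enumerate}
\item For every $Z$ and $k$, at most $4^k$ sets $T$ of $k$ labeled points of $Z$ make $(Z-T,T)$ minimal.
\item For all $W$ and $N$, there are $T\le N$ and $b^*\in B$ such that $(W,T)$ is minimal and
\[ \max_{b\in B}\ip bN\le\ip{b^*}{W+T}+\ip{b^*}W. \]
\end{enumerate}
\end{lem}

\begin{IEEEproof}
Given $Z$ and $k$, fix a maximizer $b^*$ of $2\ip bZ-\mathrm{top}_{2k}(b,Z)$. Fix also a set $A$ of $\min(2k,|Z|)$ points of $Z$ carrying the largest values of $b^*$. Suppose that $T$ has $k$ points, $W=Z-T$, and $(W,T)$ is minimal. We claim that $T\subset A$.

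Otherwise $T'=T\cap A$ has $k-d$ points with $d\ge1$, and $A$ has $2k$ points. Let $\beta$ be the smallest value of $b^*$ on $A$. The $d$ removed points have values at most $\beta$. The set $A$ still carries the $2k$ largest values in $W+T'$. Hence
\[ \Psi_W(T')\ge2\big(\ip{b^*}Z-d\beta\big)-\big(\ip{b^*}A-2d\beta\big)=\Psi_W(T), \]
which contradicts minimality. The claim follows, and it implies 1).

For 2), take $T\le N$ of smallest size with $\Psi_W(T)\ge\Psi_W(N)$. Then $(W,T)$ is minimal, and $\Psi_W(N)\ge\max_b\ip bN$. Apply the claim to $Z=W+T$. Since $T\subset A$, we have $Z-A\le W$. Therefore
\[ \Psi_W(T)=\ip{b^*}Z+\ip{b^*}{Z-A}\le\ip{b^*}Z+\ip{b^*}W, \]
which proves 2).
\end{IEEEproof}

\subsection{Proof of Proposition~\ref{prop:censor}}

Put $f_1(N)=\max_B\ip{b'}N$ and $f_2(N)=\max_B\ip{b''}N$. Let $\kappa=\lceil8e^{11}\rceil$ and $W\sim\Poi_{\kappa\nu}$. Then $W$ is a sum of $\kappa$ independent $\Poi_\nu$ configurations. As $f_1$ and $f_2$ are subadditive,
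\[ \E\,e^{f_2(W)}\le e^{\kappa r},\qquad\E[2f_1(W)+f_2(W)]\le3\kappa r. \]
Define
\[ S(W)=\sum_{T:\ (W,T)\text{ minimal}}e^{f_2(W+T)}\,\frac{(e^{11}\nu)^{[T]}}{T!}. \]
For $Z=W+T$ we have the identity
\[ \Poi_{\kappa\nu}(W)\,\frac{(\kappa\nu)^{[T]}}{T!}=\Poi_{\kappa\nu}(Z)\prod_x\binom{Z(x)}{T(x)}. \]
The last product is the number of labeled subsets of $Z$ with counts $T$. By part 1) of Lemma~\ref{lem:frag},
\[ \E\,S(W)\le\sum_Z\Poi_{\kappa\nu}(Z)\,e^{f_2(Z)}\sum_{k\ge0}\Big(\frac{4e^{11}}\kappa\Big)^k\le2e^{\kappa r}. \]
By Markov's inequality, we can fix $W$ such that $S(W)\le6e^{\kappa r}$ and $2f_1(W)+f_2(W)\le9\kappa r$. Put
\[ F(T)=\exp\big(9\kappa r+6|T|+f_2(W+T)\big) \]
if $(W,T)$ is minimal, and $F(T)=0$ otherwise. Then $\|F\|_\nu=e^{9\kappa r}S(W)\le6e^{10\kappa r}$.

For any $N$, take the configuration $T$ given by part 2) of Lemma~\ref{lem:frag}. Since $b'\le6$,
\[ \max_B\ip bN\le f_2(W+T)+6|T|+2f_1(W)+f_2(W)\le\ln F(T), \]
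as required. \hfill\IEEEQED

\section{Regret of Bayes mixtures}\label{app:bayes}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:bayes}]
First fix $n$ and a finite subclass $\Lambda_0$. Let $m$ be the average of its members. The densities $\ud P/\ud m$, for $P\in\Lambda_0$, are bounded. So, up to an $m$-null set, there is a finite partition into sets of positive measure on which each density varies by at most $1/n$.

Let $\bar P$ and $\bar m$ be the distributions induced on the partition, and put $P'=(n\bar P+\bar m)/(n+1)$. The sources $P'$ are obtained from $\Lambda_0$ by a Markov kernel acting on each symbol. Their minimax regret is thus at most $R_n^*(\Lambda)$, and Theorem~\ref{thm:twopart} applies to them.

Lift a distribution $Q$ on the partition to $Q_\uparrow=\sum_AQ(A)\,m(\cdot\mid A)$. Then $P\le(1+1/n)P'_\uparrow$, so $P^n\le e\,(P'_\uparrow)^n$. Lifting the sources of the two-part code gives a prior $\mu$ with
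\begin{equation}\label{eq:finite}
 P^n\le e^{C(R_n^*(\Lambda)+1)}M_{n,\mu}\qquad\text{for all }P\in\Lambda_0.
\end{equation}
By taking marginals, the same bound holds at all shorter lengths.

A standard Borel space is Borel isomorphic to a compact metric space, so we may assume that $\X$ is one. The set of priors is then weakly compact. For $j\ge0$, consider the constraints
\[ P^n\le e^{C(2^j+1)}M_{n,\mu},\qquad P\in\Lambda,\quad R_n^*(\Lambda)\le2^j. \]
Each defines a closed set of priors, because it can be tested on non-negative continuous functions. Any finite number of them can be met, by (\ref{eq:finite}) at the largest length involved. Hence some prior $\mu_j$ meets all of them.

Take $\mu=\sum_j2^{-j-1}\mu_j$. If $R_n^*(\Lambda)$ is finite, the least $j$ with $2^j\ge R_n^*(\Lambda)$ satisfies $2^j\le2R_n^*(\Lambda)+1$. The regret of $M_{n,\mu}$ is at most $C(2^j+1)+(j+1)\ln2$, which proves the theorem.
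\end{IEEEproof}

\begin{IEEEproof}[Proof of Corollary~\ref{cor:complete}]
For $j\ge0$, the class $\{P:D_\infty(P^n;Q)\le2^j\}$ has minimax regret at most $2^j$ at length $n$. Let $\mu_j$ be the prior given by Theorem~\ref{thm:bayes}, or any prior if the class is empty. Take $\mu=\sum_j2^{-j-1}\mu_j$. For each $P$, use the least $j$ whose class contains $P$, and conclude as above.
\end{IEEEproof}

\end{document}
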